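# Initial terms of Jacobi forms and the integral ring of weight zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Gritsenko's structure theorem for weak Jacobi forms of weight $0$ with integral Fourier coefficients. In the variables $u=q/y$ and $v=y$, the four generators become power series with initial terms $1$, $v$, $v^2$, $-uv$. A dimension count then yields a triangular $\mathbb Z$-basis in every index. The generators, their relation and the lattice of $q^0$-terms all follow from this basis.

## Introduction

The elliptic genus of a Calabi–Yau manifold of complex dimension $2m$ lies in the group $J^{\mathbb Z}_{0,m}$ of weak Jacobi forms of weight $0$ and index $m$ with integral Fourier coefficients. The structure of the ring $J^{\mathbb Z}_{0,*}=\bigoplus_{m\ge0}J^{\mathbb Z}_{0,m}$ therefore imposes congruences on the Euler number and on other values of the $\chi_y$-genus. Gritsenko [G1, Theorem 1.9] proved that
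$$
J^{\mathbb Z}_{0,*}=\mathbb Z[\phi_{0,1},\phi_{0,2},\phi_{0,3},\phi_{0,4}],\qquad
4\phi_{0,4}=\phi_{0,1}\phi_{0,3}-\phi_{0,2}^2,
$$
with the first three generators algebraically independent. He also determined the possible $q^0$-terms in every index.

The proof in [G1] begins with the $q^0$-terms. It realizes them by a recursion that uses auxiliary forms of index $6$, $8$, $12$ and has one case for each divisor of $12$. It also needs the fact that the forms without $q^0$-term make up a principal ideal, and a polynomial expression for the generator of that ideal. Algebraic independence is treated separately, by restriction to $z=\frac12$. Gritsenko and Wang [GW] take the theorem as the starting point for their results in arbitrary weight. Bauer and Meier [BM, Theorem 1.9] obtain an analogous presentation, with the discriminant inverted, by computing the cohomology of the punctured universal elliptic curve over $\mathbb Z$.

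In this paper we prove the whole theorem (Theorem 2.1 below) from one observation. If $\phi$ has index $m$, then $y^m\phi$ is a symmetric power series in $u=q/y$ and $v=y$. For the four generators, these series begin with
$$
1,\qquad v,\qquad v^2,\qquad -uv .
$$
Hence the monomials of index $m$ that contain $\phi_{0,2}$ at most once have distinct initial monomials, each with coefficient $\pm1$. Their number equals the elementary upper bound for $\dim J_{0,m}$, so they form a $\mathbb Z$-basis. The assertion about $q^0$-terms is then a short calculation with four linear polynomials. We need neither the principal ideal, nor the formula for its generator, nor special values, nor the structure theorem for Jacobi forms over $\mathbb C$.

We assume only the classical properties of $\vartheta$ and $\wp$ recalled in Example 1.1, and the fact that the ring of modular forms for $SL_2(\mathbb Z)$ is the polynomial ring $\mathbb C[E_4,E_6]$.

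Several ingredients are borrowed. The dimension bound is due to Eichler and Zagier [EZ, §9], and we include its proof. Deducing integrality from a triangular basis is the standard method for modular forms in one variable (see [L, Chapter X]). The variables $u,v$ with $uv=q$ are the usual coordinates at the node of the Tate curve. The multiplicativity of extreme Fourier terms also underlies the order function of [GSZ]. What appears to be new is Lemma 1.3 and its use in Lemma 2.2.

The proof occupies §§1–2. In §3 we record two further consequences of the basis.

## § 1. Weak Jacobi forms and their initial terms

For $\tau$ in the upper half-plane $\mathbb H$ and $z\in\mathbb C$, put
$$
q=e^{2\pi i\tau},\qquad y=e^{2\pi iz},\qquad t=y-2+y^{-1}.
$$

**Definition.** A function $\phi(\tau,z)$ has *weight* $k\in\mathbb Z$ and *index* $m\in\frac12\mathbb Z$ if
$$
\phi\Bigl(\frac{a\tau+b}{c\tau+d},\frac z{c\tau+d}\Bigr)=(c\tau+d)^k e^{2\pi i mcz^2/(c\tau+d)}\phi(\tau,z),\tag{1.1a}
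$$
$$
\phi(\tau,z+\lambda\tau+\mu)=(-1)^{2m(\lambda+\mu)}q^{-m\lambda^2}y^{-2m\lambda}\phi(\tau,z)\tag{1.1b}
$$
for all $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\mathbb Z)$ and $\lambda,\mu\in\mathbb Z$. For an integer $m\ge0$, the space $J_{0,m}$ of *weak Jacobi forms* consists of the holomorphic functions on $\mathbb H\times\mathbb C$ of weight $0$ and index $m$ with a Fourier expansion
$$
\phi=\sum_{n\ge0,\ l\in\mathbb Z}f(n,l)q^ny^l .
$$
The subgroup $J^{\mathbb Z}_{0,m}$ is defined by $f(n,l)\in\mathbb Z$ for all $n,l$. Its subgroup $J^{\mathbb Z}_{0,m}(q)$ is defined by the vanishing of the $q^0$-term $[\phi]_{q^0}=\sum_l f(0,l)y^l$.

Let $\phi\in J_{0,m}$. Taking minus the identity matrix in (1.1a) and $\lambda=1$ in (1.1b), we get
$$
f(n,l)=f(n,-l),\qquad f(n,l)=f(n+l+m,\,l+2m).\tag{1.2}
$$
Thus $\phi$ is even in $z$, and $f(n,l)=0$ unless $|l|\le n+m$. In particular, $[\phi]_{q^0}$ is a polynomial in $t$ of degree at most $m$.

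**Example 1.1.** *The four generators.* The quotient of the odd Jacobi theta function by $\eta^3$,
$$
\theta(\tau,z)=\frac{\vartheta(\tau,z)}{\eta(\tau)^3}=(y^{1/2}-y^{-1/2})\prod_{n\ge1}\frac{(1-q^ny)(1-q^ny^{-1})}{(1-q^n)^2},
$$
is holomorphic of weight $-1$ and index $\frac12$. Its zeros in $z$ are the points of $\mathbb Z\tau+\mathbb Z$, and they are simple. The normalized Weierstrass function
$$
X=\frac{\wp(\tau,z)}{(2\pi i)^2}=\frac1{12}+\frac1t+\sum_{n\ge1}\sum_{r\mid n}r\,(y^r-2+y^{-r})\,q^n\qquad(|q|<|y|<|q|^{-1})
$$
has weight $2$ and index $0$, and its only poles are double poles at the same points. With $D=y\,\partial/\partial y$, the function $D^2X$ has weight $4$, index $0$ and poles of order $4$. Its $q^0$-term is $D^2(1/t)=(t+6)/t^2$.

We abbreviate $\phi_{0,k}$ to $\phi_k$ and define
$$
\phi_1=12\,\theta^2X,\qquad \phi_2=\theta^4D^2X,\qquad
\phi_3=\frac{\theta(\tau,2z)^2}{\theta(\tau,z)^2},\qquad
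\phi_4=\frac{\theta(\tau,3z)}{\theta(\tau,z)} .
$$
In each case the poles cancel, so $\phi_k$ is holomorphic of weight $0$ and index $k$. The expansions above show that $\phi_k\in J^{\mathbb Z}_{0,k}$; for $k=1,2$ we use that $\theta^2\in t\,\mathbb Z[y^{\pm1}][[q]]$. The $q^0$-terms $p_k=[\phi_k]_{q^0}$ are
$$
p_1=t+12,\qquad p_2=t+6,\qquad p_3=t+4,\qquad p_4=t+3.\tag{1.3}
$$
We need only one other Fourier coefficient. The product for $\theta$ gives
$$
\phi_4=(y+1+y^{-1})\bigl(1+(y+y^{-1}-y^3-y^{-3})\,q+O(q^2)\bigr),\tag{1.4}
$$
so $qy^{-4}$ occurs in $\phi_4$ with coefficient $-1$.

We shall see in §2 that a form of index at most $4$ is determined by its $q^0$-term. Hence these are the same forms as the generators in [G1].

Let $N(m)$ be the number of pairs of integers $\alpha,\beta\ge0$ with $2\alpha+3\beta\le m$.

**Lemma 1.2** (Eichler–Zagier). *We have $\dim J_{0,m}\le N(m)$.*

*Proof.* Let $V_j\subset J_{0,m}$ be the subspace of forms that vanish to order at least $2j$ along $z=0$. Since the forms are even, each $\phi\in V_j$ can be written as $h(\tau)z^{2j}+O(z^{2j+2})$. By (1.1a), the function $h$ transforms with weight $2j$, and its expansion has no negative powers of $q$. So $V_j/V_{j+1}$ embeds in the space $M_{2j}$ of modular forms of weight $2j$.

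If $\phi\in V_{m+1}$, then for fixed $\tau$ the quotient $\phi/\theta^{2m}$ is an elliptic function without poles that vanishes at $z=0$. Hence $V_{m+1}=0$, and $\dim J_{0,m}\le\sum_{j=0}^m\dim M_{2j}$. The products $E_4^\alpha E_6^\beta$ with $2\alpha+3\beta=j$ form a basis of $M_{2j}$, so this sum is $N(m)$. ∎

Now put $u=q/y$ and $v=y$. To $\phi\in J_{0,m}$ we attach the series
$$
\widehat\phi(u,v)=y^m\phi=\sum_{n,l}f(n,l)\,u^nv^{n+l+m}.
$$
It has the same coefficients as $\phi$, and $\widehat{\phi\psi}=\widehat\phi\,\widehat\psi$. The coefficient of $u^iv^j$ is $f(i,j-i-m)$, which equals $f(j,i-j-m)$ by (1.2). Therefore
$$
\widehat\phi\in\mathbb C[[u,v]],\qquad \widehat\phi(u,v)=\widehat\phi(v,u),\qquad \widehat\phi(0,v)=v^m\,[\phi]_{q^0}\big|_{y=v}.\tag{1.5}
$$

**Definition.** Order the monomials in $u,v$ first by total degree and then by the exponent of $u$:
$$
1<v<u<v^2<uv<u^2<v^3<\cdots
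$$
For $\phi\ne0$, the *initial term* $\operatorname{in}(\phi)$ is the first nonzero term of $\widehat\phi$, including its coefficient.

This order is compatible with multiplication, so $\operatorname{in}(\phi\psi)=\operatorname{in}(\phi)\operatorname{in}(\psi)$.

**Lemma 1.3.** *The initial terms of $\phi_1,\phi_2,\phi_3,\phi_4$ are $1,\ v,\ v^2,\ -uv$.*

*Proof.* By (1.3) and (1.5), the series $\widehat\phi_k(0,v)$ begins with $v^{k-1}$, and $\widehat\phi_k(u,0)$ begins with $u^{k-1}$. Every term of $\widehat\phi_k$ not occurring in these two series is divisible by $uv$. Since $1$, $v$ and $v^2$ precede $uv$, this settles $k=1,2,3$. For $k=4$, the pure powers of $u$ and $v$ have degree at least $3$, and the coefficient of $uv$ is $f(1,-4)=-1$ by (1.4). ∎

## § 2. The structure of the graded ring $J^{\mathbb Z}_{0,*}$

We write $(12,m)$ for the greatest common divisor.

**Theorem 2.1** (Gritsenko).

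**1.** *For $m\ge1$, the group $J^{\mathbb Z}_{0,m}/J^{\mathbb Z}_{0,m}(q)$ is free of rank $m$. It has a basis represented by forms $\psi^{(1)}_{0,m},\dots,\psi^{(m)}_{0,m}$ with*
$$
[\psi^{(1)}_{0,m}]_{q^0}=\frac{mt+12}{(12,m)}=\frac{my+(12-2m)+my^{-1}}{(12,m)},
$$
$$
[\psi^{(n)}_{0,m}]_{q^0}=t^n=y^n+\dots+y^{-n}\qquad(2\le n\le m).
$$
*In particular, $[\psi^{(2)}_{0,m}]_{q^0}=y^2-4y+6-4y^{-1}+y^{-2}$.*

**2.** *We have $J^{\mathbb Z}_{0,*}=\mathbb Z[\phi_1,\phi_2,\phi_3,\phi_4]$ and*
$$
4\phi_4=\phi_1\phi_3-\phi_2^2.\tag{2.1}
$$
*The forms $\phi_1,\phi_2,\phi_3$ are algebraically independent over $\mathbb C$.*

Both parts rest on the following basis.

**Lemma 2.2.** *For every $m\ge0$, the monomials*
$$
\phi_1^a\phi_2^b\phi_3^c\phi_4^d,\qquad a,c,d\ge0,\quad b\in\{0,1\},\quad a+2b+3c+4d=m,\tag{2.2}
$$
*form a $\mathbb C$-basis of $J_{0,m}$ and a $\mathbb Z$-basis of $J^{\mathbb Z}_{0,m}$. There are $N(m)$ of them.*

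*Proof.* The substitution $(\alpha,\beta)=(b+2d,\,c)$ is a bijection from the exponents in (2.2) to the pairs $\alpha,\beta\ge0$ with $2\alpha+3\beta\le m$. So there are $N=N(m)$ monomials.

By Lemma 1.3, the initial term of (2.2) is
$$
(-1)^d\,u^d\,v^{\,b+2c+d}.\tag{2.3}
$$
This term determines $d$ and $b+2c$, hence also $b$, $c$ and $a$. We can therefore list the monomials as $B_1,\dots,B_N$ with strictly increasing initial monomials. In particular they are linearly independent, and by Lemma 1.2 they form a basis of $J_{0,m}$.

Each $B_i$ has integral coefficients. Conversely, let $\phi=\sum x_iB_i$ have integral coefficients, and suppose that $x_1,\dots,x_{i-1}$ are integers. Then
$$
\phi-\sum_{j<i}x_jB_j=\sum_{j\ge i}x_jB_j
$$
has integral coefficients, and its coefficient at the initial monomial of $B_i$ is $\pm x_i$. By induction, all $x_i$ are integers. ∎

*Proof of Theorem 2.1.* **Part 2.** Lemma 2.2 shows that the four forms generate the ring.

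In index $4$, the basis is $\phi_1^4,\ \phi_1^2\phi_2,\ \phi_1\phi_3,\ \phi_4$. Their $q^0$-terms have degrees $4,3,2,1$ in $t$, so a form of index $4$ is determined by its $q^0$-term. Multiplication by a power of $\phi_1$ extends this to smaller indices. Now (2.1) follows from
$$
(t+12)(t+4)-(t+6)^2=4(t+3).
$$

By (2.1), the monomials of index $m$ in $\phi_1,\phi_2,\phi_3$ span $J_{0,m}$ over $\mathbb C$. There are $N(m)=\dim J_{0,m}$ of them, so they are linearly independent. The sum of the spaces $J_{0,m}$ is direct by (1.1b). Hence $\phi_1,\phi_2,\phi_3$ are algebraically independent.

**Part 1.** Taking $q^0$-terms identifies $J^{\mathbb Z}_{0,m}/J^{\mathbb Z}_{0,m}(q)$ with a group $L_m\subset\mathbb Z[t]$ of polynomials of degree at most $m$. By Part 2, the group $L_m$ is spanned by the products $p_{k_1}\cdots p_{k_j}$ with $k_1+\dots+k_j=m$. Put $e=12/(12,m)$. We must prove that
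$$
L_m=\mathbb Z\,e\Bigl(1+\frac{mt}{12}\Bigr)\oplus\mathbb Zt^2\oplus\dots\oplus\mathbb Zt^m.\tag{2.4}
$$

By (1.3), we have $p_k=\frac{12}k\bigl(1+\frac{kt}{12}\bigr)$. Consequently every $P\in L_m$ satisfies
$$
P\equiv P(0)\Bigl(1+\frac{mt}{12}\Bigr)\pmod{t^2}.\tag{2.5}
$$
The coefficient $mP(0)/12$ is an integer, so $e$ divides $P(0)$. This proves the inclusion $\subset$ in (2.4).

Next, $t^2\in L_m$ for all $m\ge2$. For $m=2,3,4,5$, this follows from
$$
t^2=p_1^2-24p_2=p_1p_2-18p_3=p_1p_3-16p_4=3p_2p_3-2p_1p_4.\tag{2.6}
$$
For $m\ge6$, it follows by induction from $t^2=p_3t^2-p_4t^2$. Hence, for $2\le n\le m$, the monic polynomial $p_1^{n-2}t^2$ of degree $n$ lies in $p_1^{n-2}L_{m-n+2}\subset L_m$. These polynomials span $\mathbb Zt^2\oplus\dots\oplus\mathbb Zt^m$.

In view of (2.5), it remains to find an element of $L_m$ with constant term $e$. Write $m=3c+r=4d+s$ with $0\le r\le2$ and $0\le s\le3$, and put $p_0=1$. The elements $p_3^cp_r$ and $p_4^dp_s$ of $L_m$ have constant terms
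$$
4^c\cdot(1,\ 12,\ 6)\quad\text{for } r=0,1,2,\qquad\qquad
3^d\cdot(1,\ 12,\ 6,\ 4)\quad\text{for } s=0,1,2,3.
$$
The first number contains exactly the same power of $3$ as $e$, and the second exactly the same power of $2$. Neither has a prime factor greater than $3$. So their greatest common divisor divides $e$, and an integral combination of the two elements has constant term $e$. This proves (2.4). ∎

*Remark.* The first three identities in (2.6) occur in [G1]. The use of $p_3-p_4=1$ to raise the index is taken from [G1] and [GW, proof of Corollary 3.3].

*Remark.* Modulo (2.1), every integral polynomial in the generators reduces to one of degree at most $1$ in $\phi_2$. Lemma 2.2 therefore also shows that (2.1) generates all relations over $\mathbb Z$. As observed in [G2, §2], it has the form of Tate's relation $4b_8=b_2b_6-b_4^2$.

## § 3. Two applications of the monomial basis

By [GW, Theorem 3.2], a form in $J_{0,m}$ is integral as soon as its coefficients $f(n,l)$ with $n\le m/6$ are integral. The initial terms give a different test set, whose values can moreover be prescribed freely.

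**Corollary 3.1.** *The Fourier coefficients $f(n,l)$ with*
$$
n\ge0,\qquad \frac{8n+m}3\le l\le m
$$
*define an isomorphism $J_{0,m}\to\mathbb C^{N(m)}$ that maps $J^{\mathbb Z}_{0,m}$ onto $\mathbb Z^{N(m)}$.*

*Proof.* Put $w=b+2c$. The coefficient of $\widehat\phi$ at the monomial in (2.3) is $f(d,w-m)=f(d,m-w)$. Since $2b+3c=\lceil 3w/2\rceil$, the exponents in (2.2) correspond to the pairs $d,w\ge0$ with $3w+8d\le2m$. For $(n,l)=(d,m-w)$, this is the stated range. The matrix of these coefficients on the basis $B_1,\dots,B_N$ is triangular with diagonal entries $\pm1$. ∎

Finally, we recover the principal ideal of [G1, Lemma 1.6], which was an input to the original proof. Let $\Delta=\eta^{24}$ and $\xi=\Delta\theta^{12}\in J^{\mathbb Z}_{0,6}(q)$. For $m<0$, we set $J_{0,m}=0$ and $N(m)=0$.

**Corollary 3.2** (Gritsenko). *For $m\ge1$, we have $J^{\mathbb Z}_{0,m}(q)=\xi\,J^{\mathbb Z}_{0,m-6}$.*

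*Proof.* The right side is contained in the left. Their ranks are $N(m-6)$ and $N(m)-m$ respectively. These are equal because
$$
(1-x^6)\sum_{m\ge0}N(m)x^m=\frac{1-x^6}{(1-x)(1-x^2)(1-x^3)}=1+\frac x{(1-x)^2}.
$$
So every $\phi\in J^{\mathbb Z}_{0,m}(q)$ equals $\xi\psi$ for some $\psi\in J_{0,m-6}$. The series
$$
\widehat\xi=uv\prod_{n\ge0}(1-u^{n+1}v^n)^{12}(1-u^nv^{n+1})^{12}
$$
is $uv$ times a unit of $\mathbb Z[[u,v]]$. Hence $\psi$ has integral coefficients. ∎
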